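\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{\bf\large On the reconstruction of a group from the power graph\\ and the commuting graph of its wreath product
\thanks{2020 {\it Mathematics Subject Classification}: 05C25, 05C60, 20D60, 20E22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an arbitrary finite group, let $n\ge 25$, and let $W=G\wr S_n$. We prove that if a group $H$ has the same \emph{power graph}, \emph{enhanced power graph} or \emph{commuting graph} as $W$, then $H/Z_\infty(H)\cong W/Z(W)$. In particular, $H\cong W$ whenever $G$ has trivial centre. Each of the three graphs of $W$ also determines $G$. It follows that every finite group is subnormal in a group of polynomially bounded order which is determined by each of these graphs. It also follows that group isomorphism reduces in polynomial time to the isomorphism problem for each of the three classes of graphs. For power graphs and enhanced power graphs we give such a reduction within the class of solvable groups; for nilpotent groups these graph problems are known to have polynomial-time algorithms.
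\end{abstract}

\section{Introduction}

We first fix our terminology and notation.

Groups are finite, except in Theorem~\ref{solvable}. For a subset $L$ of a group and a prime $p$, we write $L_p$ for the set of elements of $L$ whose order is a power of $p$ (order $1$ included). The subgroup of a group $X$ generated by its elements of order prime to $p$ is $O^p(X)$. The centre of $X$ is $Z(X)$, and the \textit{hypercentre}, the last term of the upper central series, is $Z_\infty(X)$. The cyclic group of order $m$ is $C_m$. Permutations act on the right, and $x^g=g^{-1}xg$.

If $T$ is a permutation group on $\Omega$, the \textit{wreath product} $G\wr T$ is the semidirect product of the \textit{base group} $G^\Omega$ by $T$. Its elements have the form $x=(x_i)_{i\in\Omega}\,\bar x$, where the $x_i\in G$ are the \textit{coordinates} of $x$ and $\bar x\in T$. We let $x$ act on $\Omega$ as $\bar x$, and write $\bar R$ for the image in $T$ of a subgroup $R$.

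The graphs we study all have a group $X$ as vertex set. The \textit{directed power graph} has an arc from $x$ to $y$ when $y\in\langle x\rangle$, and the \textit{power graph} is its underlying simple graph. In the \textit{enhanced power graph}, $x$ and $y$ are joined when $\langle x,y\rangle$ is cyclic; in the \textit{commuting graph}, they are joined when $xy=yx$. Aalipour, Akbari, Cameron, Nikandish and Shaveisi \cite{aacns} compared the three undirected graphs, and \cite{survey} surveys the subject. We say that $X$ is \textit{determined} by one of these graphs if every group for which that graph is isomorphic to the graph of $X$ is itself isomorphic to $X$.

A basic question is how much of a group these graphs remember. The loss can be severe: all groups of exponent $p$ and given order have one power graph, and all abelian groups of given order have one commuting graph. The positive results concern particular families. The power graph distinguishes abelian groups from one another \cite{cg}, and it determines the simple groups, the symmetric groups and the automorphism groups of the sporadic groups \cite{mrs}. Solomon and Woldar \cite{sw} proved that non-abelian simple groups are determined by their commuting graphs, and Arvind, Cameron, Ma and Maslova \cite{acmm} considered direct products of these groups.

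The question also has an algorithmic form. Das, Ghosh and Kumar \cite{dgk} asked whether the underlying groups can be exploited to test isomorphism of power graphs efficiently. They gave a polynomial-time algorithm for the power graphs of nilpotent groups, although none is known for isomorphism of the nilpotent groups themselves.

We show that all the lost information comes back after taking a wreath product of bounded degree. The results are as follows.
\begin{itemize}\itemsep0pt
\item In Section~\ref{visible}, we find a family of subgroups which every isomorphism of directed power graphs carries to subgroups.
\item In Section~\ref{wreath}, we prove the main result, Theorem~\ref{main}. Let $G$ be any finite group and $W=G\wr S_n$, with $n\ge25$. If $H$ has the same power graph, enhanced power graph or commuting graph as $W$, then $H/Z_\infty(H)\cong W/Z(W)$. If $H=G_1\wr S_n$, then $G_1\cong G$. The proof does not use the classification of finite simple groups.
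\item In Section~\ref{consequences}, we deduce that every finite group $G$ is subnormal in a group of order $O(|G|^{75})$ which is determined by each of the three graphs. The number of groups of order at most $N$ determined by these graphs is $2^{\Theta(\log^3N)}$.
\item In Section~\ref{complexity}, we show that group isomorphism reduces in polynomial time to isomorphism of power graphs, of enhanced power graphs, and of commuting graphs. For the first two classes the reduction can be made to preserve solvability. So extending the algorithm of \cite{dgk} to solvable groups would give a polynomial-time isomorphism test for solvable groups.
\end{itemize}

We recover first the supports of elements and then the action of the group. This is the plan of Rubin's reconstruction theorems for groups of homeomorphisms \cite{rubin}. The idea that a geometry attached to $G\wr S_n$ can remember $G$ goes back to Dowling \cite{dowling}. We do not use the results of either paper.

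\section{Subgroups visible in the graphs}\label{visible}

\subsection{Two types of isomorphism}

We need the following theorem of Cameron and of Zahirovi\'c, Bo\v snjak and Madar\'asz; see \cite{bp} for a correction to the proof in \cite{cameron}.

\begin{thm}[\cite{cameron,zbm}]\label{directed}
If two finite groups have isomorphic power graphs, or isomorphic enhanced power graphs, then their directed power graphs are isomorphic.
\end{thm}

Let $f:X\to Y$ be a bijection between groups. We call $f$ a \textit{graph isomorphism of type P} if it is an isomorphism of directed power graphs, and \textit{of type C} if it is an isomorphism of commuting graphs. Conjugation by a group element is a graph automorphism of both types. In Sections~\ref{visible} and~\ref{wreath} one type is fixed, and all graph isomorphisms are understood to have that type.

Suppose that $f$ has type P. Then $f(\langle x\rangle)=\langle f(x)\rangle$, so $f$ preserves orders. Two elements of coprime orders commute if and only if they lie in a common cyclic subgroup. Hence $f$ preserves commuting, in both directions, between elements of coprime orders. Also, $x$ lies in a subgroup if and only if all elements of prime power order in $\langle x\rangle$ do. So if $L\le X$ and $M\le Y$ satisfy $f(L_p)=M_p$ for all primes $p$, then $f(L)=M$.

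\subsection{Dual pairs}

For type C, the image of a centraliser is a centraliser. For type P we obtain a substitute by using three primes at once. A pair $(L,M)$ of subgroups of $X$ is a \textit{dual pair} if the following holds.
\begin{itemize}\itemsep0pt
\item For type C: $M=C_X(L)$ and $L=C_X(M)$.
\item For type P: whenever $p$ and $q$ are distinct primes, $L_p$ commutes elementwise with $M_q$; and if moreover $q\in\{2,3,5\}$, then
\[M_p=C_X(L_q)_p\qquad\mbox{and}\qquad L_p=C_X(M_q)_p.\]
\end{itemize}
The definition is symmetric in $L$ and $M$, and each member of a dual pair determines the other.

\begin{lem}\label{dual}
Let $(L,M)$ be a dual pair in $X$. Then
\begin{enumerate}\itemsep0pt
\item[\rm(i)] $L$ normalises $M$, and $L_p$ centralises $O^p(M)$ for every prime $p$;
\item[\rm(ii)] if $f:X\to Y$ is a graph isomorphism, then $f(L)$ and $f(M)$ are subgroups, and they form a dual pair in $Y$.
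\end{enumerate}
\end{lem}

\begin{proof}
For type C both statements are clear, so consider type P.

(i) For each prime $p$, choose $q\in\{2,3,5\}\setminus\{p\}$. Since $L$ normalises $L_q$, it normalises $M_p=C_X(L_q)_p$. So $L$ normalises $M$. The second statement is immediate from the definition.

(ii) Put $N^{(p)}=\langle f(M_p)\rangle$. We have
\[f(M_p)=C_Y(f(L_q))_p\qquad\mbox{for } q\in\{2,3,5\}\setminus\{p\}.\]
Let $p$ and $r$ be primes, possibly equal, and choose $q\in\{2,3,5\}\setminus\{p,r\}$. Then $N^{(p)}\le C_Y(f(L_q))$. Therefore $N^{(p)}$ normalises $f(M_r)$, and every $r$-element of $N^{(p)}$ lies in $f(M_r)$.

It follows that $N=\prod_pN^{(p)}$ is a group in which every $N^{(p)}$ is normal, and that $N/N^{(r)}$ is a product of normal subgroups of order prime to $r$. So every $r$-element of $N$ lies in $N^{(r)}$, and hence in $f(M_r)$. Thus $N_r=f(M_r)$ for all $r$, and $f(M)=N$. By symmetry $f(L)$ is a subgroup too. The conditions defining a dual pair are preserved by $f$.
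\end{proof}

\section{Wreath products with symmetric groups}\label{wreath}

Let $G$ be a finite group, $\Omega=\{1,\ldots,n\}$ and $W=G\wr S_n$, with base group $B$. We regard $S_n$ as a subgroup of $W$. For $n\ge3$, the centre $Z=Z(W)$ consists of the elements $(z,\ldots,z)$ with $z\in Z(G)$.

\begin{remark}\label{centreless}
For $n\ge3$, the group $W/Z$ has trivial centre. Indeed, suppose that $[x,W]\le Z$. Then $x\in B$. The commutator of $x$ with an element of one factor of $B$, or with a transposition, has some coordinate equal to $1$. As it lies in $Z$, it is trivial. These elements generate $W$, so $x\in Z$.
\end{remark}

From now on, $n\ge25$. For $A\subseteq\Omega$, let $W_A=G\wr\Sym(A)$ be the group of elements which fix every point outside $A$ and have coordinate $1$ at these points. Put $L_A=W_AZ$. Thus an element lies in $L_A$ if it fixes the points outside $A$ and has one and the same central coordinate at all of them. For $A\ne\Omega$ we have $L_A=W_A\times Z$, and so
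\[|L_A|=|A|!\,|G|^{|A|}\,|Z|,\qquad L_\emptyset=Z,\qquad L_{\{i\}}/Z\cong G.\]
Moreover $(L_A)^w=L_{A^w}$ for $w\in W$. The groups $L_A$ and $L_{A'}$ commute if $A\cap A'=\emptyset$, and $L_A\cap L_{A'}=L_{A\cap A'}$ if $A\cup A'\ne\Omega$.

\subsection{Recovering the points}

In this section we show that the graph identifies the subgroups $L_A$.

\begin{lem}\label{standard}
If $5\le|A|\le n-5$, then $(L_A,L_{\Omega\setminus A})$ is a dual pair of either type, and $L_AL_{\Omega\setminus A}$ has index $\binom n{|A|}$ in $W$.
\end{lem}

\begin{proof}
The two subgroups commute, and their product is the stabiliser of $A$. Let $q\in\{2,3,5\}$. The $q$-elements of $W_A$ generate a normal subgroup of $W_A$ containing $\Alt(A)$. An element $x$ centralising $\Alt(A)$ fixes $A$ pointwise and has equal coordinates on $A$. If $x$ centralises this normal subgroup, then the same holds for every conjugate of $x$ under $G^A$, so the common coordinate is central. Hence $C_W((L_A)_q)=L_{\Omega\setminus A}$. The same is true with $A$ and $\Omega\setminus A$ interchanged, and the result follows.
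\end{proof}

We use the following case of a classical theorem on subgroups of small index.

\begin{thm}[{\cite[Theorem 5.2B]{dm}}]\label{index}
Let $n\ge25$. If $R\le S_n$ has index less than $\binom n6$, then there is a set $D$ with $|D|\ge n-5$ such that
$\Alt(D)\le R\le\Sym(D)\times\Sym(\Omega\setminus D)$.
\end{thm}

\begin{lem}\label{centraliser}
Let $R\le W$ have index at most $\binom n5$, and let $|D|\ge n-5$. If $N$ is a normal subgroup of $R$ with $\bar N\ge\Alt(D)$, then $C_W(N)\le L_{\Omega\setminus D}$.
\end{lem}

\begin{proof}
We may take $D=\{1,\ldots,m\}$. Let $B_k$ be the product of the first $k$ factors of $B$, and let $P_k\le G$ be the projection of $R\cap B_k$ to the $k$th coordinate. Then
\[\prod_{k=1}^{m-1}|G:P_k|=|B_{m-1}:R\cap B_{m-1}|\le\binom n5<2^{n-6}\le2^{m-1}.\]
So $P_k=G$ for some $k<m$. Choose $x\in N$ mapping $m$ to $k$. For $r\in R\cap B_k$ we have $r_m=1$, so the element $r^{-1}r^x$ of $N\cap B$ has $k$th coordinate $r_k^{-1}$. Thus $N\cap B$ projects onto the $k$th coordinate.

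Now let $y\in C_W(N)$. Since $\bar y$ centralises $\Alt(D)$, it fixes $D$ pointwise. Since $y$ centralises $N\cap B$, we have $y_k\in Z(G)$. For each $i\in D$, the element $y$ commutes with an element of $N$ mapping $k$ to $i$. So $y_i$ is conjugate to $y_k$, and hence equal to it.
\end{proof}

Call a subgroup $L$ of $W$ \textit{small} if it belongs to a dual pair $(L,M)$ with $|L|\le|M|$ and $|W:LM|\le\binom n5$.

\begin{lem}\label{small}
The maximal small subgroups of $W$ are the groups $L_A$ with $|A|=5$.
\end{lem}

\begin{proof}
These groups are small by Lemma~\ref{standard}, and they have equal orders. Let $(L,M)$ be as in the definition. By Lemma~\ref{dual}, $R=LM$ is a group in which $L$ and $M$ are normal. Apply Theorem~\ref{index} to $\bar R$ to obtain a set $D$. Then $\Alt(D)$ is a non-abelian simple normal subgroup of $\bar R$. Each of $\bar L$ and $\bar M$ either contains it or centralises it, so at least one of them contains it.

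Suppose that $\bar M\ge\Alt(D)$. For every prime $p$, the subgroup $O^p(M)$ is normal in $R$ and its image contains $\Alt(D)$. Lemmas~\ref{dual} and~\ref{centraliser} give $L_p\subseteq L_{\Omega\setminus D}$. Hence $L\le L_{\Omega\setminus D}\le L_A$ for some $5$-set $A$.

If instead $\bar L\ge\Alt(D)$, the same argument gives $M\le L_{\Omega\setminus D}$. Then
\[|LM|\le|M|^2\le(5!\,|G|^6)^2<5!\,(n-5)!\,|G|^n=|W|\Big/\binom n5,\]
a contradiction.
\end{proof}

\begin{prop}\label{points}
Let $W'=G_1\wr S_n$, where $G_1$ is a finite group, and define $L'_A\le W'$ in the same way as $L_A$. For every graph isomorphism $f:W\to W'$ there is a unique permutation $\pi=\pi(f)$ of $\Omega$ such that
\[f(L_A)=L'_{A^\pi}\qquad\mbox{whenever }|A|\le n-5.\]
\end{prop}

\begin{proof}
Since $|LM|=|L||M|/|L\cap M|$, Lemma~\ref{dual} shows that $f$ and $f^{-1}$ preserve smallness. By Lemma~\ref{small}, $f$ induces a permutation of the $5$-subsets of $\Omega$. Among pairs of distinct $5$-sets, $|L_A\cap L_{A'}|$ is largest exactly when $|A\cap A'|=4$. So this permutation is an automorphism of the Johnson graph $J(n,5)$. As $n\ne10$, it is induced by a unique $\pi\in S_n$; see \cite[Theorem 9.1.2]{bcn}.

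One member of a dual pair determines the other, so $f(L_{\Omega\setminus C})=L'_{\Omega\setminus C^\pi}$ for every $5$-set $C$. Finally, if $|A|\le n-5$, then $L_A$ is the intersection of the groups $L_{\Omega\setminus C}$ over all $5$-subsets $C$ of $\Omega\setminus A$.
\end{proof}

\subsection{Recovering conjugation}

We next construct a set on which all graph automorphisms of $W$ act, and on which $W/Z$ acts faithfully. We then show that a graph automorphism which is trivial away from two points acts on this set as an element of $W$.

For a group $X$, put $\cS(X)=X_2$ and $\cU(X)=X_3$ in type P, and $\cS(X)=\cU(X)=X$ in type C. A graph isomorphism preserves these two sets. It also preserves commuting, in both directions, between an element of the first and an element of the second. We write $\cS=\cS(W)$ and $\cU=\cU(W)$.

Suppose that $x\in L_A$ for some $A$ with $|A|\le12$. Two such sets cannot cover $\Omega$, so there is a unique smallest one. We call it the \textit{support} of $x$, and denote it by $\supp(x)$. For a permutation this is the set of moved points. A graph automorphism $\varphi$ of $W$ satisfies $\supp(\varphi(x))=\supp(x)^{\pi(\varphi)}$. An element of $W$ commuting with $x$ preserves $\supp(x)$.

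For an $8$-set $A$ and $u\in\cU$, the \textit{trace} of $u$ on $A$ is
\[\tr_A(u)=\{x\in\cS\cap L_A:\ xu=ux\}.\]
Let $\Delta_A=\{(A,\tr_A(u)):u\in\cU\cap L_A\}$, and let $\Delta$ be the union of the sets $\Delta_A$ over all $8$-sets $A$. If $\varphi$ is a graph automorphism and $\pi=\pi(\varphi)$, then $\varphi(\tr_A(u))=\tr_{A^\pi}(\varphi(u))$. So the graph automorphisms of $W$ act on $\Delta$. In particular, $W$ acts on $\Delta$ by conjugation.

\begin{lem}\label{faithful}
The pointwise stabiliser of $\Delta_A$ in $W$ is $L_{\Omega\setminus A}$. Consequently the kernel of the action of $W$ on $\Delta$ is $Z$.
\end{lem}

\begin{proof}
The stabiliser contains $L_{\Omega\setminus A}$ and lies in $W_A\times W_{\Omega\setminus A}$. So it suffices to show that the kernel $N$ of the action of $W_A$ on $\Delta_A$ is central in $W_A$. Let $w\in N$, number the points of $A$ as $1,\ldots,8$ in any order, and put $u=(1\,2\,3)(4\,5\,6)$.

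The transposition $(7\,8)$ lies in $\tr_A(u)$, and hence so does its conjugate under $w$. The only transposition of $A$ commuting with $u$ is $(7\,8)$, so $\bar w$ preserves $\{7,8\}$. The numbering was arbitrary, so $\bar w=1$.

Similarly, $v=(1\,4)(2\,5)(3\,6)$ lies in $\tr_A(u)$, so $v^w=(w^{-1}w^v)v$ commutes with $u$. Hence the base element $w^{-1}w^v$ commutes with $u$, which gives $w_1^{-1}w_4=w_2^{-1}w_5$. Interchanging the names of the points $5$ and $7$ gives $w_1^{-1}w_4=w_2^{-1}w_7$. So $w_5=w_7$, and therefore all coordinates of $w$ on $A$ are equal. Since $N$ is normal in $W_A$, this remains true after conjugating one coordinate by any element of $G$. So the common coordinate is central.
\end{proof}

\begin{lem}\label{moving}
Let $D$ and $D^*$ be disjoint $10$-sets, and let $s\in\Sym(D\cup D^*)$ be an involution interchanging them. If $\varphi$ is a graph automorphism of $W$ with $\pi(\varphi)=1$, then $s'=\varphi(s)$ acts on $D\cup D^*$ as $s$ does.
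\end{lem}

\begin{proof}
Let $u\in\Sym(D)$ be a product of two disjoint $3$-cycles, and put $U=\supp(u)$. The element $y=uu^s\in\cU$ commutes with $s$. So $y'=\varphi(y)$ commutes with $s'$, and $s'$ preserves $\supp(y')=U\cup U^s$. Intersecting these sets over all choices of $u$ moving a given point $i\in D$, we see that $s'$ preserves $\{i,i^s\}$.

Suppose that $s'$ fixes some $i\in D$, and choose $u$ with $i\in U$. There is an involution $v\in\Sym(D)$ with support $U$ which commutes with $y$. Then $y'$ commutes with $\varphi(v)$, and so preserves $U$. It also preserves the set of fixed points of $s'$. Hence it preserves the set $F$ of points of $U$ fixed by $s'$. Putting $F'=(U\cup U^s)\setminus F$, we can write
\[y'=zy_1y_2\in Z\times W_F\times W_{F'}.\]
Here $y_1\in\cU$, and $y_1\ne1$ because $i\in\supp(y')$. The element $s'$ normalises each of the three direct factors and commutes with $y'$, so it commutes with $y_1$. Therefore $\varphi^{-1}(y_1)$ is an element of $L_D\setminus Z$ commuting with $s$. But an element of $L_D$ commuting with $s$ lies in $L_D\cap L_{D^*}=Z$, a contradiction.
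\end{proof}

\begin{prop}\label{inner}
Let $E$ be a $2$-set, and let $\varphi$ be a graph automorphism of $W$ which fixes $\Delta_A$ pointwise for every $8$-set $A$ disjoint from $E$. Then $\varphi$ acts on $\Delta$ as an element of $W_E$.
\end{prop}

\begin{proof}
The permutation $\pi(\varphi)$ fixes every point outside $E$. Composing $\varphi$ with conjugation by the transposition of $E$ if necessary, we may assume that $\pi(\varphi)=1$.

Let $D$ be a $10$-set containing $E$, and choose $D^*$, $s$ and $s'$ as in Lemma~\ref{moving}. Let $A$ be an $8$-subset of $D$, put $A^*=A^s$, and let $u\in\cU\cap L_A$. Removing a central factor from $u$ does not change its trace, so we may assume that $u\in W_A$. Then $y=uu^s$ lies in $\cU$ and commutes with $s$, and
\[\tr_A(y)=\tr_A(u),\qquad \tr_{A^*}(y)=\tr_{A^*}(u^s)=\tr_A(u)^s.\]
Put $y'=\varphi(y)$. As $A^*$ is disjoint from $E$, we have $\tr_{A^*}(y')=\tr_{A^*}(y)$. Also $y'$ commutes with $s'$, and $s'$ maps $A^*$ to $A$ by Lemma~\ref{moving}. Hence
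\[\varphi(\tr_A(u))=\tr_A(y')=\tr_{A^*}(y')^{s'}=\tr_A(u)^{ss'}.\]
So $\varphi$ acts as $ss'$ on $\Delta_A$, for every $8$-subset $A$ of $D$.

The element $ss'$ preserves $D$, and on these sets $\Delta_A$ it acts as its component in $W_D$. This component fixes $\Delta_{D\setminus E}$ pointwise. By Lemma~\ref{faithful}, it is the product of an element of $Z(W_D)$ and an element $w_D$ of $W_E$. Thus $\varphi$ acts as $w_D$ on $\Delta_A$ for every $8$-subset $A$ of $D$.

Suppose that two $10$-sets $D$ and $D'$ containing $E$ have nine common points. Choose an $8$-set $A$ with $E\subseteq A\subseteq D\cap D'$. Lemma~\ref{faithful} gives $w_Dw_{D'}^{-1}\in W_E\cap L_{\Omega\setminus A}=1$. Any two $10$-sets containing $E$ are linked by a chain of such pairs, so $w_D$ does not depend on $D$. Every $8$-set lies in a $10$-set containing $E$, and the result follows.
\end{proof}

\subsection{The recognition theorem}\label{consequences}

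We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a finite group, $n\ge25$ and $W=G\wr S_n$. Suppose that a group $H$ and the group $W$ have isomorphic power graphs, isomorphic enhanced power graphs, or isomorphic commuting graphs. Then
\begin{enumerate}\itemsep0pt
\item[\rm(i)] $H/Z_\infty(H)\cong W/Z(W)$, and $H$ has the same composition factors as $W$;
\item[\rm(ii)] if $Z(G)=1$, then $H\cong W$;
\item[\rm(iii)] if $H=G_1\wr S_n$ for some group $G_1$, then $G_1\cong G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{directed}, there is a graph isomorphism $f:W\to H$ of type P or C. For $|A|\le n-5$ put $H_A=f(L_A)$, and let $K=H_\emptyset$. We abbreviate $H_{\{i,j\}}$ to $H_{ij}$, and so on. Each $L_A$ is an intersection of members of dual pairs, so each $H_A$ is a subgroup by Lemma~\ref{dual}.

For $h\in H$, the map $\varphi_h:x\mapsto f^{-1}(f(x)^h)$ is a graph automorphism of $W$. In this way $H$ acts on $\Delta$. By Proposition~\ref{points} it also acts on $\Omega$, with $(H_A)^h=H_{A^h}$. In particular, $K$ is normal in $H$. Let $\rho:H\to\Sym(\Delta)$ be the action on $\Delta$. By Lemma~\ref{faithful}, we may regard $W/Z$ as a subgroup of $\Sym(\Delta)$.

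\subparagraph*{Claim 1.} We have $K\le\ker\rho$, $\rho(H_i)\le L_{\{i\}}/Z$ and $\rho(H_{ij})\le L_{\{i,j\}}/Z$.

Let $|E|\le2$, let $h\in H_E$ have prime power order, and let $A$ be an $8$-set disjoint from $E$. The element $f^{-1}(h)$ centralises $L_A$. So $\varphi_h$ fixes at least one of $\cS\cap L_A$ and $\cU\cap L_A$ pointwise. (For type P, this is because the order of $h$ is prime to $2$ or prime to $3$.) These sets contain all transpositions and all $3$-cycles of $A$, respectively. So $h$ preserves $A$, and in either case it fixes $\Delta_A$ pointwise.

The elements of prime power order generate $H_E$. Taking $E=\emptyset$ gives the first assertion, and Proposition~\ref{inner} gives the third. The second follows from the third, since $H_i=H_{ij}\cap H_{ik}$.

\subparagraph*{Claim 2.} The group $H_{ij}$ induces the transposition $(i\,j)$ on $\Omega$.

By Claim 1, $H_{ij}$ fixes all other points. Suppose that it fixes $i$ and $j$ too. Then it normalises $H_{ik}$, where $k$ is a third point. So $H_{ij}H_{ik}$ is a subgroup of $H_{ijk}$, of order
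\[|H_{ij}||H_{ik}|/|H_i|=4|G|^3|Z|.\]
But $|H_{ijk}|=6|G|^3|Z|$, and this contradicts Lagrange's theorem.

\subparagraph*{Claim 3.} For every $i$, the kernel of $\rho$ on $H_i$ is $K$.

We may take $i=1$. Let $h\in H_1\cap\ker\rho$ and $A=\{1,\ldots,8\}$. By Claim 2, some element of $H_A$ induces the product of the commuting permutations $(1\,2\,3)(4\,5\,6)$ and $(1\,4)(2\,5)(3\,6)$. Its $3$-part $y$ and its $2$-part $v$ commute, and they induce the first and the second of these permutations, respectively. Note that $y\in\cU(H)$ and $v\in\cS(H)$.

As $h$ fixes $(A,\tr_A(f^{-1}(y)))$, the elements $y$ and $y^h$ commute with the same members of $\cS(H)\cap H_A$. So $v$ commutes with
\[c=y^{-1}y^h=(h^{-1})^yh.\]
Now $(h^{-1})^y\in H_2$, so $c\in H_{12}$. Hence $c=c^v\in H_{12}\cap H_{45}=K$. It follows that $(h^{-1})^y=ch^{-1}\in H_2\cap H_1=K$, and so $h\in K$. This proves Claim 3.

\medskip
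Since $|H_i:K|=|G|$, Claims 1 and 3 give
\begin{equation}\label{factor}
H_i/K\cong\rho(H_i)=L_{\{i\}}/Z\cong G.
\end{equation}
The groups $\rho(H_{ij})$ therefore generate a subgroup of $W/Z$ containing $B/Z$. By Claim 2 this subgroup induces $S_n$ on $\Omega$, so it is $W/Z$. Thus $\rho(H)\ge W/Z$. But $K\le\ker\rho$ and $|H:K|=|W:Z|$. Hence $\ker\rho=K$ and $H/K\cong W/Z$.

Every $p$-element of $K$ commutes with every element of $H$ of order prime to $p$. So $K$ is nilpotent, and $H$ acts on the Sylow $p$-subgroup of $K$ as a $p$-group. Hence $K\le Z_\infty(H)$, and Remark~\ref{centreless} gives equality. Since $K$ is nilpotent of order $|Z|=|Z(G)|$, parts (i) and (ii) follow.

Finally, let $H=G_1\wr S_n$. By Proposition~\ref{points}, $K=L'_\emptyset$ and $H_1=L'_{\{j\}}$ for some $j$. So $H_1/K\cong G_1$, and (iii) follows from (\ref{factor}).
\end{proof}

The next example shows that one cannot conclude $H\cong W$ in general.

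\begin{example}
Let $G=C_3\times C_3\times C_3$ and $n=25$. Then $W=Z\times W_0$, where $Z\cong G$ and $W_0$ consists of the elements whose coordinates have product $1$. The group $C_{27}\times W_0$ has the same commuting graph as $W$. Let $P$ be the non-abelian group of order $27$ and exponent $3$. There is a bijection $Z\to P$ commuting with all power maps, so $P\times W_0$ has the same power graph as $W$.
\end{example}

\begin{remark}
Theorem~\ref{main} cannot be proved by counting elements of each order. These numbers for $G\wr S_n$ depend only on the corresponding numbers for $G$. Piwek \cite{piwek} found a solvable group and a non-solvable group for which the numbers agree, and their wreath products have different composition factors.
\end{remark}

\begin{remark}
The theorem also holds for the commuting graph on the non-central elements, or equivalently for the non-commuting graph of \cite{aam}. Suppose that these graphs of $W$ and $H$ are isomorphic, and put $d=|Z(H)|-|Z|$ and $a_k=k!\,|G|^k|Z|$. For $|A|=k\le6$, the group $L_A$ is a centraliser, and it corresponds to a centraliser of order $a_k+d$ in $H$. By Lagrange's theorem, $a_0+d$ divides $a_2-a_0$, so $|d|\le a_2$. Similarly $a_5+d$ divides $a_6+d$, and hence divides $(6|G|-1)d$. If $d\ne0$, then $a_5\le6|G|a_2$, which is false. So $d=0$, and the isomorphism extends to the full commuting graphs.
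\end{remark}

Theorem~\ref{main} shows that any finite group can occur as a subnormal subgroup of a group determined by its graphs, and that such groups are plentiful.

\begin{cor}\label{embed}
Every finite group $G$ is isomorphic to a subnormal subgroup of a group $\widehat G$ of order at most $25!\,6^{25}|G|^{75}$ which is determined by each of its power graph, its enhanced power graph and its commuting graph.
\end{cor}

\begin{proof}
Let $G_0$ be the quotient of $G\wr S_3$ by its centre. It contains $G$ as a subnormal subgroup, and $Z(G_0)=1$ by Remark~\ref{centreless}. Take $\widehat G=G_0\wr S_{25}$ and apply Theorem~\ref{main}(ii).
\end{proof}

\begin{cor}
The number of groups of order at most $N$ which are determined by each of the three graphs is $2^{\Theta(\log^3N)}$. The same estimate holds for the numbers of power graphs, of enhanced power graphs and of commuting graphs with at most $N$ vertices, up to isomorphism.
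\end{cor}

\begin{proof}
There are $2^{O(\log^3N)}$ groups of order at most $N$, by Pyber \cite{pyber}. There are at least $2^{\frac2{27}m^2(m-6)}$ groups $G$ of order $2^m$, by Higman \cite{higman}. Each corresponding group $\widehat G$ has order $2^{O(m)}$, and so has $2^{O(m^2)}$ subgroups. Hence $2^{\Omega(m^3)}$ pairwise non-isomorphic groups $\widehat G$ arise. Now take $m$ to be the integer part of $\frac1{76}\log_2N$, with $N$ large.
\end{proof}

\section{The isomorphism problem}\label{complexity}

The groups in Theorem~\ref{main} are never solvable. If we only wish to recover $G$, then a solvable permutation group of degree $12$ is enough, at the cost of an extra cyclic factor. The argument applies to infinite groups as well. Let $T=S_3\times A_4$ act on an array with three rows and four columns, with $S_3$ permuting the rows and $A_4$ the columns.

\begin{thm}\label{solvable}
Let $\ell\ge5$ be a prime, and let $G$ and $G_1$ be groups, finite or infinite, with no element of order $\ell$. If the directed power graphs of $(G\times C_\ell)\wr T$ and $(G_1\times C_\ell)\wr T$ are isomorphic, then $G\cong G_1$.
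\end{thm}

\begin{proof}
Put $F=G\times C_\ell$ and $W=F\wr T$. The directed power graph records the orders of the elements, and which elements of coprime finite orders commute. We reconstruct $F$ from this information. This suffices, since $G$ is the quotient of $F$ by its subgroup of $\ell$-elements.

Let $X=F\wr A_4$, with base group $B_0=F^4$, and let $Z_0=\{(z,z,z,z):z\in Z(F)\}$. Reading the array by rows, we identify $W$ with the group of elements $(x_1,x_2,x_3)\sigma$ of $X\wr S_3$ for which $x_1,x_2,x_3$ have the same image in $A_4$.

\subparagraph*{Step 1.} The $\ell$-elements of $W$ form the group $V=C_\ell^{12}$. For $x\in W$, the centraliser $C_V(x)$ consists of the vectors constant on the cycles of $\bar x$. A $2$-element has eight cycles if and only if it induces a transposition of rows and fixes all columns. A $3$-element has six cycles if and only if it induces a $3$-cycle of columns and fixes all rows.

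Let $\cS_i$ be the set of these $2$-elements fixing row $i$, and let $\cU_j$ be the set of these $3$-elements fixing column $j$. Two elements of the same kind belong to the same set if and only if they have the same centraliser in $V$. So the graph determines the sets $\cS_i$ and $\cU_j$, up to the numbering of rows and columns. What follows is valid for any numbering. Let $\cU=\cU_1\cup\cdots\cup\cU_4$. Its elements are the triples $y=(y_1,y_2,y_3)$ of $3$-elements of $X$ inducing the same $3$-cycle.

\subparagraph*{Step 2.} An element $x=(a,a',b)(1\,2)$ of $\cS_3$, where $a,a',b\in B_0$, commutes with $y\in\cU$ if and only if
\[y_2=y_1^a,\qquad[y_1,aa']=1,\qquad[y_3,b]=1.\]
So the centraliser of $x$ in $\cU$ lies in $\{y\in\cU:y_2=y_1^a\}$, which is the centraliser in $\cU$ of $(a,a^{-1},1)(1\,2)$. Equality holds if and only if $aa'$ and $b$ lie in $Z_0$. No set $\{y\in\cU:y_2=y_1^a\}$ properly contains another. Hence
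\[\cS_3^*=\{(a,a',b)(1\,2)\in\cS_3:\ aa',\,b\in Z_0\}\]
is the set of elements of $\cS_3$ whose centraliser in $\cU$ is maximal under inclusion. Thus $\cS_3^*$ is determined by the graph, and so are the analogous sets $\cS_1^*$ and $\cS_2^*$.

\subparagraph*{Step 3.} For $y\in\cU_j$, let $t(y)$ and $t'(y)$ be its centralisers in $\cS_3^*$ and $\cS_2^*$, respectively. Membership of $t(y)$ depends only on the first entry $a$, and we identify $t(y)$ with the set $\{a\in B_0:y_1^a=y_2\}$.

Let $c$ be a $3$-cycle fixing column $j$. Let $D_j=C_{B_0}(c)$, the group of elements of $B_0$ whose three coordinates outside column $j$ are equal. The element $y_1$ is conjugate under $B_0$ to one with at most one non-identity coordinate outside column $j$. So $C_{B_0}(y_1)$ lies in a conjugate of $D_j$, and $t(y)$ is contained in a set $\alpha D_j\beta$ with $\alpha,\beta\in B_0$. Each such set occurs as $t(y)$, for $y=(\alpha c\alpha^{-1},\beta^{-1}c\beta,c)$. None of them properly contains another, since each projects bijectively onto the coordinates in column $j$ and one other column. Therefore the set
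\[\Lambda_j=\{\alpha D_j\beta:\ \alpha,\beta\in B_0\}\]
consists of the maximal members of $\{t(y):y\in\cU_j\}$. Let $\Lambda_j'$ consist of the maximal members of $\{t'(y):y\in\cU_j\}$. Both sets are determined by the graph.

\subparagraph*{Step 4.} Let $s\in\cS_1^*$. Conjugation by $s$ maps $\Lambda_j$ bijectively to $\Lambda'_j$. We claim that the graph determines this bijection. Since $t(y)$ does not depend on $y_3$, every member of $\Lambda_j$ equals $t(y)$ for some $y\in\cU_j$ commuting with $s$. For any such $y$ we have $t(y)^s=t'(y)$, which proves the claim.

So the graph determines the set $Q$ of permutations of the disjoint union $\Lambda_1\sqcup\cdots\sqcup\Lambda_4$ induced by the elements $s_1s_2^{-1}$, with $s_1,s_2\in\cS_1^*$. Such an element has the form $(z,d,d')$, where $z\in Z_0$, and every $d\in B_0$ occurs. It replaces the first entry $a$ of an element of $\cS_3^*$ by $z^{-1}ad$, and so maps $\alpha D_j\beta$ to $\alpha D_j\beta d$. Thus $Q$ is the group induced by $B_0$ acting by right multiplication.

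An element $d$ fixes $\Lambda_j$ pointwise if and only if it lies in every conjugate of $D_j$ in $B_0$. This means that its coordinates outside column $j$ are equal and central. Hence $Q\cong B_0/Z_0$, and the pointwise stabiliser of $\Lambda_4$ in $Q$ is
\[\{(z,z,z,g):\ z\in Z(F),\ g\in F\}/Z_0\cong F.\qedhere\]
\end{proof}

The \textit{group isomorphism problem} asks whether two finite groups, given by their multiplication tables, are isomorphic.

\begin{cor}\label{hard}
\begin{enumerate}\itemsep0pt
\item[\rm(i)] The group isomorphism problem has a polynomial-time many-one reduction to each of the isomorphism problems for power graphs, for enhanced power graphs and for commuting graphs of finite groups.
\item[\rm(ii)] Isomorphism of solvable groups has such a reduction to isomorphism of power graphs, and of enhanced power graphs, of solvable groups.
\item[\rm(iii)] Isomorphism of nilpotent groups has such a reduction to isomorphism of power graphs, and of enhanced power graphs, of solvable groups of Fitting length at most $3$.
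\end{enumerate}
These statements remain true if the underlying groups are supplied together with the graphs.
\end{cor}

\begin{proof}
Let $G$ and $G_1$ be the given groups. The multiplication tables and graphs of $G\wr S_{25}$ and $G_1\wr S_{25}$ can be written down in polynomial time, so (i) follows from Theorem~\ref{main}(iii).

For (ii) and (iii), let $\ell$ be the least prime not dividing $6|G||G_1|$, so that $\ell\le6|G||G_1|+1$. The groups in Theorem~\ref{solvable} then have polynomially bounded orders. By Theorems~\ref{directed} and~\ref{solvable}, their power graphs, or their enhanced power graphs, are isomorphic if and only if $G\cong G_1$. Since $T$ is metabelian, these groups are solvable when $G$ and $G_1$ are solvable, and have Fitting length at most $3$ when $G$ and $G_1$ are nilpotent.
\end{proof}

\section*{Open problems}

Theorem~\ref{main} shows that the graphs determine the composition factors of $G\wr S_n$. Our method needs many commuting pairs of elements of coprime orders, and it does not settle the following question for arbitrary groups. The corresponding question for the numbers of elements of each order is Thompson's problem, answered in the negative in \cite{piwek}.

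\begin{ques}
If two finite groups have isomorphic power graphs and one of them is solvable, must the other be solvable? Must they have the same composition factors?
\end{ques}

We have not tried to optimise the degree in Theorem~\ref{main}. Finiteness is used there to identify the subgroups $L_A$ and in the final counting, but not in the proof of Proposition~\ref{inner} from Proposition~\ref{points}.

\begin{ques}
What is the least $n$ for which Theorem~\ref{main} holds for all finite groups $G$? Does part (iii) hold for all infinite groups?
\end{ques}

The algorithm of \cite{dgk} deals with Fitting length $1$, and Corollary~\ref{hard} with Fitting length $3$.

\begin{ques}
Can isomorphism of power graphs of solvable groups of Fitting length $2$ be tested in polynomial time? In general, does isomorphism of power graphs reduce in polynomial time to group isomorphism?
\end{ques}

\end{document}
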